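\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title{Homotopy Lie algebras and monomial relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We show that the radical of the homotopy Lie algebra of a local ring with monomial relations is zero in \emph{all} degrees above two. This settles the problem of Jacobsson, Avramov and Halperin (see \cite{ja84,av-ha86,av89}) for monomial rings of any characteristic. We make no claim about other local rings. The result is deduced from a Tits alternative: every subalgebra of such a homotopy Lie algebra is finite-dimensional or contains a free Lie algebra of rank two. Brackets in a homotopy Lie algebra are hard to compute, since they depend on the higher Massey products in Koszul homology. We avoid computing them by assigning to each non-zero element of degree at least two a \emph{leading word} in a free partially commutative monoid. This assignment extends multiplicatively to the enveloping algebra, and it turns both statements into questions about commuting words.

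Let $(Q,\mathfrak n,k)$ be a regular local ring and let $x_1,\dots,x_q\in\mathfrak n$ be a regular sequence. By a \emph{monomial ring} we mean a quotient $R=Q/I$, where $I\subseteq\mathfrak n^2$ is minimally generated by monomials $f_1,\dots,f_c$ in $x_1,\dots,x_q$. A relation $f_j$ is \emph{isolated} if it has no factor $x_i$ in common with any other relation. The \emph{homotopy Lie algebra} $\pi^*(R)=\bigoplus_{n\ge1}\pi^n(R)$ is a graded Lie algebra of finite type over $k$ whose universal enveloping algebra is the Yoneda algebra $\Ext_R(k,k)$, see \cite[\S\,10]{av98}. Its subalgebras and ideals are understood to be graded and to contain the squares of their odd elements; the last condition matters only in characteristic~$2$. The \emph{radical} is the sum of all solvable ideals. We put $L=\pi^{\ge2}(R)$ and write $U\subseteq\Ext_R(k,k)$ for the enveloping algebra of~$L$.

\begin{theorem}
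Let $R$ be a monomial ring with exactly $s$ isolated relations.
\begin{itemize}
\item[(a)] Every subalgebra of $\pi^*(R)$ is finite-dimensional or contains a free Lie algebra on two generators of even degree.
\item[(b)] The elements of $L$ which are central in $\pi^*(R)$ form an $s$-dimensional subspace $Z\subseteq\pi^2(R)$. If $u\in L\setminus Z$ is homogeneous, then $\ad u$ is not nilpotent, and every ideal of $L$ containing $u$ contains a free Lie algebra on two generators. In particular, the radical of $\pi^*(R)$ equals $Z$ in degree~$2$ and is zero in all higher degrees.
\item[(c)] The algebra $U$ has no zero divisors, and its graded centre is the polynomial algebra on~$Z$. The graded centre of $\Ext_R(k,k)$ is a finitely generated module over this polynomial algebra.
\end{itemize}
\end{theorem}

For any local ring the radical is finite-dimensional, by a theorem of F\'elix, Halperin, Jacobsson, L\"ofwall and Thomas~\cite{fhjlt88}. The closest result to ours is due to Briggs, Grifo and Pollitz \cite[Th.~A]{bgp25}, who used cohomological support varieties to determine the centre and the radical for monomial rings in degree~$2$. Part~(b) extends this to all higher degrees by a different method. Part~(a) has no analogue for general local rings, as the examples of L\"owfall--Roos type~\cite{lo-ro80} contain infinite-dimensional abelian subalgebras. For monomial rings, Backelin~\cite{ba82} proved that the Poincar\'e series is rational, Backelin and Roos~\cite{ba-ro86} that $\pi^*(R)$ is finitely generated, and Avramov~\cite{av02} that $L$ is determined by combinatorial data. The reduction to the squarefree part of a minimal model, which occupies the first half of our proof, is essentially due to Berglund~\cite{be06,be05}; we prove the form of it that we need. Finite models in which all products with overlapping supports are set to zero were used for face rings in~\cite{bbp04}. The facts about partially commutative monoids, including their orderability, are classical~\cite{ca-fo69,du-th92,di-ro95}.

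\begin{proof}[Proof of Theorem 1]
We use the Poincar\'e--Birkhoff--Witt (PBW) theorem and the following three known facts.
\begin{itemize}
\item[(i)] If $K^R$ is the Koszul complex on a minimal generating set of the maximal ideal of $R$, then $U\cong\Ext_{K^R}(k,k)$ as graded algebras. Quasi-isomorphisms of augmented differential graded algebras induce isomorphisms of their $\Ext$-algebras (see \cite{av84,av02}).
\item[(ii)] The Taylor complex $T$ on $f_1,\dots,f_c$ is a $Q$-free resolution of $R$ and a graded commutative differential graded algebra \cite{ta66,ge76}.
\item[(iii)] If $R$ is the quotient of a local ring by a regular sequence of length $s$ contained in the square of its maximal ideal, then $\pi^2(R)$ has an $s$-dimensional subspace which is central in $\pi^*(R)$ (see \cite{av89}).
\end{itemize}

There are quasi-isomorphisms $K^R\leftarrow K^Q\otimes_QT\to k\otimes_QT$. Hence $U\cong\Ext_D(k,k)$, where $D=k\otimes_QT$. To describe $D$, assign to the monomial $f_j=x_1^{a_1}\dotsb x_q^{a_q}$ the set $F_j=\{(i,a):1\le a\le a_i\}$, and identify the union of these sets with $[m]=\{1,\dots,m\}$. Least common multiples correspond to unions, and coprime monomials to disjoint sets. Put $F_\sigma=\bigcup_{j\in\sigma}F_j$ for $\sigma\subseteq[c]$. Then $D$ has a basis of elements $e_\sigma$ of degree $|\sigma|$, and
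$$
de_\sigma=\sum_{j\in\sigma,\ F_{\sigma\setminus j}=F_\sigma}\pm e_{\sigma\setminus j},\qquad
e_\sigma e_\tau=\begin{cases}
\pm e_{\sigma\cup\tau}&\text{if }F_\sigma\cap F_\tau=\varnothing,\\
0&\text{otherwise}.
\end{cases}
$$
We regard subsets of $[m]$ as vectors in $\{0,1\}^m$ and give $e_\sigma$ the multidegree $F_\sigma$. This is a $\mathbb Z^m$-grading of $D$ in which only squarefree multidegrees occur.

We first replace $D$ by a quadratic algebra. Let $Y$ be a finite set of variables, each with a positive degree $|y|$ and a non-empty multidegree $J(y)\subseteq[m]$, called its \emph{support}. Let $B(Y)$ be the free graded commutative $k$-algebra on $Y$ modulo all monomials of non-squarefree multidegree. The products of variables with pairwise disjoint supports form a basis of $B(Y)$. We construct such an algebra $B$, a differential which takes every variable to a linear combination of products of at least two variables, and a multigraded quasi-isomorphism $\varphi\colon B\to D$.

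Start from $B=k$ and treat the non-empty sets $J\subseteq[m]$ in order of increasing size. When $J$ is reached there is no variable with support $J$, so the component $B_J$ is spanned by products of at least two variables. Consider the map $H(B_J)\to H(D_J)$. For each element of a homogeneous basis of its cokernel, adjoin a variable $y$ with $dy=0$ and let $\varphi(y)$ be a representing cycle. For each element $[z]$ of a homogeneous basis of its kernel, adjoin a variable $y$ with $dy=z$ and choose $\varphi(y)\in D_J$ with $d\varphi(y)=\varphi(z)$. All the new variables have support~$J$. The differential and $\varphi$ extend to the enlarged algebra, because they preserve multidegrees and $D$ is zero in non-squarefree multidegrees. The component $B_J$ is enlarged only by the span of the new variables, so $H(B_J)\to H(D_J)$ becomes bijective. The components treated earlier do not change. After the last step $\varphi$ is a quasi-isomorphism, and $U\cong\Ext_B(k,k)$.

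No $F_j$ contains another one, so $H_1(D)$ has the basis $e_{\{1\}},\dots,e_{\{c\}}$. On the other hand, the variables of degree $1$ form a basis of $H_1(B)$. We may therefore denote them by $y_1,\dots,y_c$, with $J(y_j)=F_j$. If a non-empty set $J$ contains no $F_j$, then $D_J=0$, and by induction $B_J=0$. So the support of every variable contains some~$F_j$. Call a variable \emph{solitary} if its support is disjoint from the supports of all other variables. We have shown that
\begin{equation}\label{solitary}
\text{every solitary variable is one of the $y_j$ with $f_j$ isolated.}
\end{equation}

Let $M$ be the monoid generated by $Y$ with the relations $yy'=y'y$ whenever $J(y)\cap J(y')=\varnothing$. For $i\in[m]$ let $M_i$ be the free monoid on the variables whose support contains $i$, and let $p_i\colon M\to M_i$ be the homomorphism erasing all other letters. The map $(p_1,\dots,p_m)$ is injective. Indeed, suppose that two words have the same projections and that the first word begins with~$y$. Then $y$ occurs in the second word, and its first occurrence there is preceded only by letters with supports disjoint from $J(y)$. We move it to the front, delete it from both words and use induction on the length. In particular, $M$ is cancellative.

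Two non-commuting words in a free monoid freely generate a free submonoid \cite[Ch.~1]{lo83}, and two commuting words of the same length are equal. Applying this to the projections, we obtain two properties of~$M$.
\begin{itemize}
\item[(M1)] Two non-commuting elements of $M$ freely generate a free submonoid.
\item[(M2)] A set of pairwise commuting elements of $M$ has at most $(n+1)^m$ members of length at most~$n$.
\end{itemize}
Order each $M_i$ first by length and then lexicographically. Order $M$ first by length and then by comparing $p_1,\dots,p_m$ in turn. This is a total order, and $t<t'$ implies $rt<rt'$ and $tr<t'r$ for all $r\in M$.

Next we relate $U$ to $M$. Let $G$ be the associative algebra with generators $w_y$ of degree $|y|+1$, for $y\in Y$, and relations $[w_y,w_{y'}]=0$ whenever $J(y)\cap J(y')=\varnothing$. Here and below the bracket is the graded commutator. These relations never interchange two equal letters, so a sequence of interchanges leading from a word to itself interchanges each pair of occurrences an even number of times. Hence $G$ has a basis indexed by $M$, which multiplies as in $M$ up to sign.

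The quadratic dual of $G$ is the algebra $B^\natural$ obtained from $B$ by forgetting the differential. The Koszul complex $G\otimes(B^\natural)^*$ has a basis of pairs $(r,\omega)$, where $r\in M$ and $\omega$ is a set of variables with pairwise disjoint supports. Its differential moves one letter at a time from $\omega$ to the end of $r$, so it preserves the product $t=r\prod_{y\in\omega}y$. For a fixed $t$, the pairs correspond to all subsets $\omega$ of the set of letters $y$ with $t\in My$. If $t\ne1$, they span, up to signs, the augmented chain complex of a non-empty simplex, which is exact. Thus $G$ and $B^\natural$ are Koszul algebras and $\Ext_{B^\natural}(k,k)=G$; see \cite[Ch.~2]{po-po05} and compare~\cite{fr75}.

The algebra $U$ is the cohomology of the cobar construction $\Omega$, the tensor algebra on the shifted dual of the augmentation ideal of~$B$. Its differential is $\delta_0+\delta_1$, where $\delta_0$ is dual to the product in $B$ and $\delta_1$ is dual to~$d$. Give weight $l$ to the generator dual to a product of $l$ variables, extend the weight additively, and let $\Omega_{\le l}$ be the part of weight at most~$l$. The map $\delta_0$ preserves the weight, while $\delta_1$ strictly lowers it by the construction of~$B$. Therefore $H(\Omega_{\le l}/\Omega_{\le l-1})$ is the part $G_l$ of $G$ spanned by the words of length~$l$. The generators $w_y\in\Omega$ dual to the variables are cocycles for both $\delta_0$ and $\delta_1$, and so are their products. It follows that $H(\Omega_{\le l})\to G_l$ is onto, and we obtain exact sequences
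$$
0\longrightarrow H(\Omega_{\le l-1})\longrightarrow H(\Omega_{\le l})
\longrightarrow G_l\longrightarrow0.
$$
So $U$ has an exhaustive multiplicative filtration with associated graded algebra~$G$.

For each $t\in M$ choose a word representing it, and let $w_t\in U$ be the corresponding product of the classes~$w_y$. The element $w_t$ is homogeneous, and its degree is at least twice the length of~$t$. By the above, the elements $w_t$ form a basis of $U$, and
\begin{equation}\label{product}
w_rw_t=\pm w_{rt}+(\text{a linear combination of $w_{t'}$ with $t'$ shorter than $rt$}).
\end{equation}
Define the \emph{leading word} $\lambda(u)$ of a non-zero $u\in U$ to be the greatest $t$ such that $w_t$ occurs in~$u$. By \eqref{product} and the choice of the order, any non-zero $u,v\in U$ satisfy
\begin{equation}\label{leading}
uv\ne0,\qquad\lambda(uv)=\lambda(u)\lambda(v).
\end{equation}
In particular, $U$ has no zero divisors. Elements with distinct leading words are linearly independent, and the dimension of a finite-dimensional subspace of $U$ equals the number of leading words of its elements. Together with (M1) and \eqref{leading}, this gives the following statement.
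\begin{itemize}
\item[$(*)$] If $\lambda(u)$ and $\lambda(v)$ do not commute, then $u$ and $v$ freely generate a free associative subalgebra of~$U$.
\end{itemize}

We now prove (a). Since $\pi^1(R)$ is finite-dimensional, it is enough to consider a subalgebra $\mathfrak g\subseteq L$. Suppose that $\mathfrak g$ has two homogeneous elements with non-commuting leading words. They generate a free associative algebra by~$(*)$, and this remains true after an element of odd degree is replaced by its square. The two resulting elements of even degree generate a free Lie subalgebra of~$\mathfrak g$.

Suppose instead that the leading words of all homogeneous elements of $\mathfrak g$ commute. Then $\dim\mathfrak g^n\le(n+1)^m$ by~(M2). By the PBW theorem, the Hilbert series of the enveloping algebra $U(\mathfrak g)\subseteq U$ is bounded coefficientwise by
$$
\prod_{n\ge2}(1-z^n)^{-(n+1)^m},
$$
so it converges for $|z|<1$. The Hilbert series $(1-z^a-z^b)^{-1}$ of a free associative algebra on generators of degrees $a,b>0$ has radius of convergence less than~$1$. Hence, by~$(*)$, the leading words of all homogeneous elements of $U(\mathfrak g)$ commute as well. A second application of (M2) gives
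$$
\sum_{j\le n}\dim U(\mathfrak g)^j\le(n+1)^m\qquad\text{for all }n.
$$
By the PBW theorem, the even part of $\mathfrak g$ has dimension at most~$m$. The square of a non-zero odd element of $\mathfrak g$ is a non-zero even element of $\mathfrak g$, by~\eqref{leading}. So $\mathfrak g$ is zero in all large degrees, and (a) follows.

We turn to (b). Let $I'$ be the ideal generated by the non-isolated relations. The complex $T$ is the tensor product of the Taylor resolution of $Q/I'$ and the Koszul complex on the isolated relations. As $T$ is acyclic in positive degrees, the isolated relations form a regular sequence on $Q/I'$. By (iii), there is an $s$-dimensional subspace $Z'\subseteq\pi^2(R)$ which is central in $\pi^*(R)$.

Every central element $t$ of $M$ is a product of solitary variables. For suppose that $y$ occurs in $t$ and that $i\in J(y)\cap J(y')$ with $y'\ne y$. Then $p_i(t)$ contains $y$, so it does not commute with $y'$ in the free monoid~$M_i$. Now the leading word of a non-zero element of $Z'$ is a single letter for degree reasons, and it is central by~\eqref{leading}. So it is a solitary variable. There are $s$ such leading words, and by \eqref{solitary} they exhaust the solitary variables. Choose a basis $\chi_1,\dots,\chi_s$ of $Z'$ with distinct leading words. It generates a central polynomial subalgebra $P\subseteq U$, and every central element of $M$ is the leading word of a monomial in $\chi_1,\dots,\chi_s$.

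Let $u\in U\setminus P$ be homogeneous. Among the elements $u-g$, with $g\in P$ of the same degree as $u$, choose an element $v$ with the least leading word. Then $\lambda(v)$ is not central in $M$, since otherwise we could lower it by subtracting a multiple of a monomial in the~$\chi_j$. So $\lambda(v)$ does not commute with some letter $y$, and by $(*)$ the elements $v$ and $w_y$ generate a free associative algebra. Since $P$ is central,
\begin{equation}\label{engel}
(\ad u)^n(w_y)=(\ad v)^n(w_y)\ne0\qquad\text{for all }n\ge1,
\end{equation}
because the monomial $v^nw_y$ occurs here with coefficient~$1$. In particular, the graded centre of $U$ is~$P$.

By the PBW theorem $P\cap L=Z'$, so $Z=Z'$, and \eqref{engel} applies to every homogeneous $u\in L\setminus Z$. The operator $(\ad u)^2$ is a derivation of $U$ if $u$ is odd, and $\ad u$ itself is a derivation if $u$ is even. In both cases the elements killed by some power of $\ad u$ form a subalgebra of~$U$. By \eqref{engel} this subalgebra is proper, so it does not contain~$L$. Hence there is a homogeneous $w\in L$ with $(\ad u)^n(w)\ne0$ for all~$n$. Every ideal of $L$ containing $u$ is therefore infinite-dimensional, and by (a) it contains a free Lie algebra on two generators. So a solvable ideal of $\pi^*(R)$ meets $L$ inside~$Z$. Since $Z$ is itself an abelian ideal, this proves~(b).

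Only the last assertion of (c) remains. Choose an ordered basis of $\pi^1(R)$, and let $\xi_\rho$ be the product of the elements of a subset $\rho$ of this basis. By the PBW theorem, $E=\Ext_R(k,k)$ is a free left $U$-module on the elements~$\xi_\rho$. Put $E_l=\bigoplus_{|\rho|\le l}U\xi_\rho$. Since $[\pi^1(R),U]\subseteq U$, for $|\rho|=l$ and $u\in U^n$ we have
$$
\xi_\rho u\equiv(-1)^{ln}u\,\xi_\rho\pmod{E_{l-1}}.
$$
Consequently, if a homogeneous element $\sum a_\rho\xi_\rho$ of $E_l$ lies in the graded centre $C$ of $E$, then its coefficients $a_\rho$ with $|\rho|=l$ lie in the graded centre $P$ of~$U$. Thus $(C\cap E_l)/(C\cap E_{l-1})$ embeds in a finitely generated free $P$-module. The filtration is finite and $P$ is noetherian, so $C$ is a finitely generated $P$-module.
\end{proof}

The theorem has a topological counterpart. Let $K$ be a simplicial complex in which every vertex is a face, and let $\mathcal Z_K$ be its moment-angle complex. The relations of the face ring $\mathbb Q[K]$ correspond to the minimal non-faces of~$K$. A minimal non-face with $n$ vertices which is disjoint from all the others splits off a factor $S^{2n-1}$ from~$\mathcal Z_K$.

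\begin{corollary}
Every graded subalgebra of $\pi_*(\Omega\mathcal Z_K)\otimes\mathbb Q$ is finite-dimensional or contains a free Lie algebra on two generators. The radical of $\pi_*(\Omega\mathcal Z_K)\otimes\mathbb Q$ equals its centre and is spanned by the classes of these sphere factors.
\end{corollary}

\begin{proof}
Let $R$ be the localisation of $\mathbb Q[K]$ at the irrelevant ideal. Then $\pi_*(\Omega\mathcal Z_K)\otimes\mathbb Q$ is the Lie algebra $L$ with a different grading of the same parity~\cite{de-su07}. For a subalgebra $\mathfrak g$ which is graded in the topological sense, let $\mathfrak g'$ be the span of the highest components of its elements with respect to the grading of~$L$. This is a graded subalgebra of $L$ of the same dimension as~$\mathfrak g$. If two even homogeneous elements of $\mathfrak g'$ generate a free Lie algebra, then so do any even elements of $\mathfrak g$ having them as highest components. So the first assertion follows from Theorem~1(a).

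If $\mathfrak g$ is a solvable ideal, then so is $\mathfrak g'$, and $\mathfrak g'\subseteq Z$ by Theorem~1(b). As $Z$ lies in the lowest degree of $L$, we obtain $\mathfrak g\subseteq Z$. Finally, the $s$ sphere factors give $s$ linearly independent central classes, and these span~$Z$.
\end{proof}

\end{document}
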